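\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,microtype}
\usepackage[letterpaper,hmargin=1.25in,vmargin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CN}{\mathcal C_N}
\newcommand{\pp}{\mathfrak p}

\title{A Direct Count of Rational Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let \(R_N(m)\) be the number of ways to write the integer \(m\) as an
unordered sum of reduced fractions \(a/b\) with \(1\le a\le N\) and
\(2\le b\le N\). For \(m\asymp N\), Raghava proved a variational formula
for \(\log R_N(m)\) and derived a three-term expansion from it. We give
a shorter proof of both by direct counting. It also lowers the error in
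the variational formula from \(O(N^{5/4}/\log N)\) to \(O(N\log^2N)\).
Replacing each fraction by its rank turns the parts from one block of
denominators into an ordinary partition. The total is then shared
greedily among the blocks.
\end{abstract}
\maketitle

\section{Introduction}

For \(N\ge2\) the available parts are the members of
\[
 \CN=\{a/b:1\le a\le N,\ 2\le b\le N,\ (a,b)=1\}.
\]
A \emph{configuration} is a finite multiset of such parts, possibly
empty, and its \emph{total} is their sum. For an integer \(m\), let
\(R_N(m)\) be the number of configurations of total \(m\). We use
\(\phi\) for Euler's function, \(\tau\) for the number of divisors and
\(\pp\) for the ordinary partition function, and we abbreviate
\(\Phi_k=\phi(1)+\dots+\phi(k)\) and \(L_k=\lcm(1,\dots,k)\).

The main theorem of Raghava \cite[Theorem~4.1]{raghava} gives
\(\log R_N(\lfloor\rho N\rfloor)\) as a minimum over one real variable,
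with error \(O(N^{5/4}/\log N)\), and expands that minimum to three
terms. Theorem~\ref{thm:main} below is the same statement with error
\(O(N\log^2N)\). We split the denominators into blocks. Within a block
the \(j\)th smallest fraction is nearly proportional to \(j\), so
replacing fractions by their ranks reduces the count to \(\pp(n)\).
This single estimate treats every block and gives both the upper and
the lower bound. What remains is to maximize a sum of square roots over
a product of arithmetic progressions, and a greedy choice does this
accurately enough.

The only earlier proof we know is that of \cite{raghava}. It conditions
a Boltzmann measure on congruences at the primes above about
\(N/\log N\). It uses the eta transformation, changes of measure,
conditional means and variances, and the Brun--Titchmarsh inequality.
We need none of these, nor an asymptotic formula for the derivative of
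the prime sum. That method also yields results on random partitions
which we do not address. From \cite{raghava} we keep the notation, the
blocks attached to large primes, the use of unit fractions to reach an
exact total, and the scaling that makes the integral \(J\) below
differentiable. Replacement of parts by their ranks appears in
Nathanson's proof \cite[Section~4]{nathanson} of a theorem of
Erd\H{o}s \cite{erdos} on parts from a set of positive density;
Proposition~\ref{prop:block} is a quantitative version for fractions.
The greedy choice and its Lagrange multiplier are the method of marginal
allocation; see Everett \cite{everett} and Fox \cite{fox}.

Throughout, \(p\) and \(\ell\) denote primes, \(N\) is large, and implied
constants may depend on the compact ranges fixed for \(\rho\) and \(u\).
We use the following classical estimates:
\begin{gather}
 \log\pp(n)=2\sqrt{\zeta(2)n}+O(\log(n+2))\qquad(n\ge0),\label{eq:HR}\\
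 \zeta(2)\Phi_N=\tfrac12N^2+O(N\log N),\qquad
 \sum_{b\le N}\tau(b)=O(N\log N),\label{eq:means}\\
 \pi(x)=\frac{x}{\log x}+\frac{x}{\log^2x}
        +O\Bigl(\frac{x}{\log^3x}\Bigr)\qquad(x\ge2).\label{eq:PNT}
\end{gather}
For \eqref{eq:means} see \cite[Chapter~XVIII]{hardy-wright}, and for the
prime number theorem \eqref{eq:PNT} see
\cite[Theorem~6.9]{montgomery-vaughan}. Estimate \eqref{eq:HR} is a weak
form of the Hardy--Ramanujan formula \cite{hardy-ramanujan}.
Appendix~\ref{sec:ordinary} proves it by an elementary induction, so no
modular transformation enters even indirectly.

\section{Large primes and the correction function}\label{sec:primes}

Call \(p\) \emph{large} if \(\sqrt N<p\le N\). Whenever a large prime is
under discussion, \(k\) stands for \(\lfloor N/p\rfloor\), so that
\(k<\sqrt N<p\). Put
\[
 D_p=\{p,2p,\dots,kp\},\qquad \Gamma_p=L_k^{-1}\Z_{\ge0},
\]
and let \(D_0\) consist of the integers in \([2,N]\) with no large prime
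factor. No integer up to \(N\) has two large prime factors, so these
\emph{blocks} partition \(\{2,\dots,N\}\). The index \(i\) always runs
over \(0\) and the large primes.

\begin{lemma}\label{lem:grid}
In a configuration of integer total, the sum of the parts with
denominator in \(D_p\) belongs to \(\Gamma_p\).
\end{lemma}
\begin{proof}
The reduced denominator of this sum divides \(pL_k\). It is also prime
to \(p\), because the sum equals an integer minus the other parts.
\end{proof}

The cost of this restriction is measured by the following function.
For any \(k\ge1\), let \(\theta_k=\sqrt{\zeta(2)\Phi_k}\) and
\(I_k=(1/(k+1),1/k]\). For \(u,s>0\) and \(t\in I_k\), set
\[
 G(u,t)=\min_{w\in L_k^{-1}\Z_{\ge0}}
        \bigl(\sqrt{uw}-\theta_k\sqrt{t/u}\bigr)^2,\qquad
 g_k(s)=\min_{w\in L_k^{-1}\Z_{\ge0}}\bigl(\sqrt w-\theta_k\sqrt s\bigr)^2.
\]
Thus \(G(u,t)=u\,g_k(t/u^2)\) on \(I_k\).

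\begin{lemma}\label{lem:G}
Each \(g_k\) is continuous and piecewise smooth on \((0,\infty)\).
With derivatives taken away from the corners,
\begin{gather}
 0\le g_k(s)\le1/L_k,\qquad |s\,g_k'(s)|\le1/L_k,\label{eq:g}\\
 0\le G\le u/L_k,\qquad |t\,\partial_tG|\le u/L_k,\qquad
 |\partial_uG|\le3\qquad(t\in I_k).\label{eq:G}
\end{gather}
\end{lemma}
\begin{proof}
Write \(x=\theta_k^2s\). A minimizing \(w\) is one of the two grid
points adjacent to \(x\), so \(|x-w|\le1/L_k\). It changes only when
\(\sqrt x\) passes midway between the square roots of consecutive grid
points. Between these corners,
\[
 g_k(s)=(\sqrt x-\sqrt w)^2,\qquad s\,g_k'(s)=\sqrt x\,(\sqrt x-\sqrt w),
\]
and both are at most \(|x-w|\) in absolute value. For \eqref{eq:G}, take
\(s=t/u^2\) and note that \(t\,\partial_tG=us\,g_k'(s)\) and
\(\partial_uG=g_k(s)-2s\,g_k'(s)\).
\end{proof}

We shall also use \(\sum_k1/L_k<\infty\), which follows from
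\(L_k\ge k(k-1)\).

\section{A uniform estimate for one block}\label{sec:block}

The first statement lets us pass from an approximate total to an exact
one. It is a variant of \cite[Lemma~3.2]{raghava}.

\begin{lemma}\label{lem:unit}
Let \(A\) be a nonempty finite set of positive integers with least
common multiple \(L\). Every \(x\in L^{-1}\Z\) with \(x\ge|A|\) is a sum
of fractions \(1/a\) with \(a\in A\), repetitions allowed.
\end{lemma}
\begin{proof}
The integers \(L/a\) have greatest common divisor \(1\), so
\(x=\sum_a n_a/a\) with \(n_a\in\Z\). Replace each \(n_a\) by its least
nonnegative residue modulo \(a\). The new sum is less than \(|A|\), so
it falls short of \(x\) by a positive integer. Make up the difference
with copies of any one \(1/a\).
\end{proof}

For a nonempty set \(D\subset\{2,\dots,N\}\), put
\(\phi(D)=\sum_{b\in D}\phi(b)\) and \(\tau(D)=\sum_{b\in D}\tau(b)\).
Let \(Z_D(w)\) count the configurations that have all denominators in
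\(D\) and total \emph{at most} \(w\).

\begin{proposition}\label{prop:block}
For real \(0\le w\le N^2\), with an absolute implied constant,
\[
 \log Z_D(w)=2\sqrt{\zeta(2)\phi(D)w}+O\bigl((\tau(D)+w)\log N\bigr).
\]
\end{proposition}
\begin{proof}
Write \(f=\phi(D)\), \(E=\tau(D)\) and \(n=\lfloor fw\rfloor\). List as
\(\alpha_1<\alpha_2<\cdots\) all positive reduced fractions with
denominator in \(D\), with no bound on the numerator. The number in
\((0,x]\) with denominator \(b\) is
\(\sum_{d\mid b}\mu(d)\lfloor bx/d\rfloor\), where \(\mu\) is the
M\"obius function, and this is within \(\tau(b)\) of \(\phi(b)x\).
Summing over \(b\in D\) at \(x=\alpha_j\) gives
\begin{equation}\label{eq:rank}
 j-E\le f\alpha_j\le j+E\qquad(j\ge1).
\end{equation}

Take a configuration counted by \(Z_D(w)\). Delete all copies of
\(\alpha_1,\dots,\alpha_E\), and replace each other part \(\alpha_j\) by
\(j-E\). By \eqref{eq:rank} we obtain an ordinary partition of an
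integer between \(0\) and \(n\). Each deleted multiplicity is at most
\(Nw\), and \(\pp\) is nondecreasing. Hence
\[
 Z_D(w)\le(Nw+1)^E(n+1)\,\pp(n).
\]

Conversely, take an ordinary partition of \(n\). Delete all parts of
size at most \(E\), and replace each other part \(j\) by
\(\alpha_{j-E}\). By \eqref{eq:rank} these fractions have sum at most
\(n/f\le w\). Now delete those exceeding \(1\). The others have
numerator at most \(N\), so they form a configuration counted by
\(Z_D(w)\). The first deletion forgets \(E\) multiplicities, each at
most \(n\). The second forgets at most \(w\) parts, each among
\(\alpha_1,\dots,\alpha_n\). Hence
\[
 \pp(n)\le(n+1)^{E+w}Z_D(w).
\]
Since \(n\le N^4\) and \(0\le\sqrt{fw}-\sqrt n\le1\), the proposition
follows from \eqref{eq:HR}.
\end{proof}

\section{Asymptotic enumeration}\label{sec:enumeration}

The statement involves the quantities
\begin{gather*}
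 u_\rho=(2\rho)^{-1/2},\qquad h_\rho(u)=\frac1{2u}+\rho u,\qquad
 P_N(u)=\sum_{p\le N}G(u,p/N),\\
 J(u)=\int_0^1G(u,t)\,dt,\qquad J_1(u)=\int_0^1G(u,t)\log(1/t)\,dt,\\
 \kappa(\rho)=J(u_\rho),\qquad
 \kappa_2(\rho)=J_1(u_\rho)+\tfrac12u_\rho^3J'(u_\rho)^2 .
\end{gather*}

\begin{theorem}\label{thm:main}
The function \(J\) has a locally Lipschitz derivative on \((0,\infty)\).
Let \(m=\lfloor\rho N\rfloor\). Uniformly for \(\rho\) in a compact
subinterval of \((0,\infty)\),
\begin{align}
 \log R_N(m)&=\min_{u>0}\{N^{3/2}h_\rho(u)-\sqrt N\,P_N(u)\}
              +O(N\log^2N),\label{eq:variational}\\
 \frac{\log R_N(m)}{N^{3/2}}&=\sqrt{2\rho}-\frac{\kappa(\rho)}{\log N}
   -\frac{\kappa_2(\rho)}{\log^2N}+O((\log N)^{-3}).\label{eq:expansion}
\end{align}
\end{theorem}

Put \(\epsilon=1/\log N\) and \(H(u)=h_\rho(u)-P_N(u)/N\), so that the
main term in \eqref{eq:variational} is \(N^{3/2}\min H\). We have
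\begin{equation}\label{eq:h}
 h_\rho(u)=\sqrt{2\rho}+\rho(u-u_\rho)^2/u,
\end{equation}
and \(P_N\) is Lipschitz with constant \(3\pi(N)\) by \eqref{eq:G}.
Thus \(H(u)\le H(u_\rho)\) forces \(|1-u_\rho/u|\le3\pi(N)/(\rho N)\).
The minimum of \(H\) is therefore attained, at a point
\(\widetilde u=u_\rho+O(\epsilon)\).

\subsection{Block totals and the upper bound}

Set \(\lambda_0=\zeta(2)\phi(D_0)\), and \(\lambda_p=p\theta_k^2\) for
large \(p\). Since \(\phi(D_p)=(p-1)\Phi_k\) and \(\Phi_k\le k^2<kp\),
\[
 0\le\sqrt{\lambda_pw}-\sqrt{\zeta(2)\phi(D_p)w}
 \ll\sqrt{\Phi_kw/p}\le\sqrt{kw}\le\tau(D_p)+w .
\]
Proposition~\ref{prop:block} and \eqref{eq:means} now show that, for all
real \(w_i\ge0\) with \(\sum_iw_i\le m\),
\begin{equation}\label{eq:product}
 \log\prod_iZ_{D_i}(w_i)=\sum_i2\sqrt{\lambda_iw_i}+O(N\log^2N).
\end{equation}
Also \(\theta_k^2\ll N^2/p^2\) and \(\sum_{p>\sqrt N}p^{-2}\ll N^{-1/2}\),
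so
\begin{equation}\label{eq:lambda}
 \sum_i\lambda_i=\zeta(2)(\Phi_N-1)+\sum_{p\text{ large}}\theta_k^2
 =\tfrac12N^2+O(N^{3/2}).
\end{equation}

For \(\beta>0\), completing the square gives
\begin{equation}\label{eq:square}
 2\sqrt{\lambda_iw}-\beta w
 =\lambda_i/\beta-\beta\bigl(\sqrt w-\sqrt{\lambda_i}/\beta\bigr)^2 .
\end{equation}
Define
\[
 M(\beta)=\beta m+\frac{\lambda_0}{\beta}
   +\sum_{p\text{ large}}\ \max_{w\in\Gamma_p}
        \bigl(2\sqrt{\lambda_pw}-\beta w\bigr).
\]
At \(\beta=u\sqrt N\), the maximum indexed by \(p\) equals
\(\lambda_p/\beta-\sqrt N\,G(u,p/N)\), by \eqref{eq:square} and
\(p/N\in I_k\). The primes \(p\le\sqrt N\) contribute at most \(uN\) to
\(\sqrt N\,P_N(u)\), because \(G\le u\). Hence \eqref{eq:lambda} gives
\begin{equation}\label{eq:dual}
 M(u\sqrt N)=N^{3/2}H(u)+O(N)\qquad(u\asymp1).
\end{equation}

In a configuration of total \(m\), let \(w_i\) be the sum of the parts
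with denominator in \(D_i\). Then \(w_p\in\Gamma_p\) by
Lemma~\ref{lem:grid}. Using \eqref{eq:square} for \(i=0\), we get
\[
 \sum_i2\sqrt{\lambda_iw_i}
 =\beta m+\sum_i\bigl(2\sqrt{\lambda_iw_i}-\beta w_i\bigr)\le M(\beta)
 \qquad(\beta>0).
\]
The parts with a given denominator have at most \(mN+1\) possible sums.
So at most \((mN+1)^N=e^{O(N\log N)}\) vectors \((w_i)\) occur, and each
comes from at most \(\prod_iZ_{D_i}(w_i)\) configurations. Taking
\(\beta=\widetilde u\sqrt N\) and applying \eqref{eq:product} and
\eqref{eq:dual} proves the upper bound in \eqref{eq:variational}.

\subsection{Greedy allocation and the lower bound}

We first choose the block totals. Put \(\Gamma_0=\Z_{\ge0}\) and start
with every \(w_i=0\). A \emph{step} moves one \(w_i\) to the next point
of \(\Gamma_i\). Its \emph{slope} is the difference quotient of
\(2\sqrt{\lambda_iw}\) between the two points. Always take an available
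step of greatest slope, and stop as soon as
\(\sum_iw_i\ge m-\sqrt N-1\). Steps have length at most \(1\), so at
the end
\begin{equation}\label{eq:budget}
 m-\sqrt N-1\le\sum_iw_i\le m-\sqrt N .
\end{equation}

Let \(\beta>0\) be the slope of the last step. By concavity of the
square root, every step taken has slope at least \(\beta\), and every
step not taken has slope at most \(\beta\). Thus \(w_i\) maximizes
\(2\sqrt{\lambda_iw}-\beta w\) on \(\Gamma_i\), and \eqref{eq:square}
gives \(|w_i-\lambda_i/\beta^2|\le1\). Summing over \(i\) yields
\(\beta^{-2}\sum_i\lambda_i=m+O(N/\log N)\), whence
\(\beta\asymp\sqrt N\) by \eqref{eq:lambda}. For \(i=0\) and \(w=w_0\),
the square in \eqref{eq:square} is at most
\(|w_0-\lambda_0/\beta^2|\le1\). Therefore \eqref{eq:budget} and
\eqref{eq:dual} give
\begin{equation}\label{eq:greedy}
 \sum_i2\sqrt{\lambda_iw_i}\ge M(\beta)-\beta(\sqrt N+2)
 \ge N^{3/2}\min H-O(N).
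\end{equation}

Next we leave room for unit fractions. Put \(v_0=w_0\) and
\(v_p=\max(0,w_p-k/p)\). Comparing the maximizer \(w_p\) with
\(4w_p\in\Gamma_p\) shows that \(2\sqrt{\lambda_pw_p}\le3\beta w_p\).
If \(w_p>0\), it follows that
\[
 2\sqrt{\lambda_pw_p}-2\sqrt{\lambda_pv_p}
 \le2\sqrt{\lambda_pw_p}\,(1-v_p/w_p)\le3\beta(w_p-v_p)\le3\beta N/p^2 .
\]
There is no loss if \(w_p=0\). The losses add up to
\(O(\beta\sqrt N)=O(N)\), so by \eqref{eq:product} and \eqref{eq:greedy},
\begin{equation}\label{eq:supply}
 \log\prod_iZ_{D_i}(v_i)\ge N^{3/2}\min H-O(N\log^2N).
\end{equation}

The product in \eqref{eq:supply} counts the configurations whose block
totals \(s_i\) satisfy \(s_i\le v_i\) for all \(i\). We extend each of
them to one of total \(m\). If \(v_p=0\), there are no parts in the
block \(D_p\), and we add none. If \(v_p>0\), then \(p(w_p-s_p)\) lies
in \(L_k^{-1}\Z\) and is at least \(k\). By Lemma~\ref{lem:unit} with
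\(A=\{1,\dots,k\}\), we can add parts \(1/(jp)\), \(j\le k\), that raise
the block total to exactly \(w_p\).

After these additions the total \(S\) is at most \(m-\sqrt N\), by
\eqref{eq:budget}. Now let \(A\) contain, for each prime
\(\ell\le\sqrt N\), the largest power of \(\ell\) not exceeding \(N\).
Its least common multiple \(L\) is divisible by every member of \(D_0\)
and by every \(L_k\) with \(k<\sqrt N\). So \(m-S\in L^{-1}\Z\) and
\(m-S\ge\sqrt N\ge|A|\). By Lemma~\ref{lem:unit}, parts \(1/a\) with
\(a\in A\) bring the total to \(m\).

Only the multiplicities of \(1/2,\dots,1/N\) have changed, and each was
originally at most \(mN\). A configuration of total \(m\) therefore
arises at most \((mN+1)^N\) times. With \eqref{eq:supply}, this
completes the proof of \eqref{eq:variational}.

\subsection{The prime sum and the three-term expansion}

\begin{lemma}\label{lem:primesum}
The function \(J\) is differentiable, and \(J'\) and \(J_1\) are locally
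Lipschitz on \((0,\infty)\). For all \(u>0\),
\[
 P_N(u)/N=\epsilon J(u)+\epsilon^2J_1(u)+O(u\epsilon^3).
\]
\end{lemma}
\begin{proof}
The bound \(|\partial_uG|\le3\) makes \(J_1\) Lipschitz. Substituting
\(t=u^2s\) gives
\[
 J(u)=u^3K(u^{-2}),\qquad
 K(z)=\sum_{k\ge1}\int_{z/(k+1)}^{z/k}g_k(s)\,ds .
\]
The \(k\)th term of \(K\) has derivative
\(g_k(z/k)/k-g_k(z/(k+1))/(k+1)\). By \eqref{eq:g}, this derivative is
bounded by \(1/L_k\) and has Lipschitz constant at most \(2/(z_0L_k)\)
on \([z_0,\infty)\), for each \(z_0>0\). Both bounds are summable in
\(k\). So \(K'\) exists and is locally Lipschitz, and the same holds
for \(J'\).

For \(0<t\le1\), put
\[
 \Delta(t)=\frac{\pi(Nt)}N
   -\int_0^t\bigl(\epsilon+\epsilon^2\log(1/s)\bigr)\,ds
 =\frac{\pi(Nt)}N-\epsilon t-\epsilon^2t\bigl(1+\log(1/t)\bigr).
\]
If \(t\ge N^{-1/2}\), then \(\epsilon\log(1/t)\le1/2\), and inserting
\(1/\log(Nt)=\epsilon/(1-\epsilon\log(1/t))\) in \eqref{eq:PNT} gives
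\(\Delta(t)\ll\epsilon^3t(1+\log^2t)\). For smaller \(t\) we have
trivially \(\Delta(t)\ll N^{-1/2}\). Thus \(\Delta(t)\ll\epsilon^3\)
throughout. Finally,
\[
 P_N(u)/N-\epsilon J(u)-\epsilon^2J_1(u)
 =\sum_{k\ge1}\int_{I_k}u\,g_k(t/u^2)\,d\Delta(t).
\]
Integration by parts and Lemma~\ref{lem:G} bound the \(k\)th integral by
\(O(u\epsilon^3/L_k)\), which is summable in \(k\).
\end{proof}

Let \(\delta=O(\epsilon)\). By \eqref{eq:h}, Lemma~\ref{lem:primesum}
and \(\rho=1/(2u_\rho^2)\),
\begin{align*}
 H(u_\rho+\delta)
 &=\sqrt{2\rho}+\frac{\delta^2}{2u_\rho^3}-\epsilon J(u_\rho)
   -\epsilon\delta J'(u_\rho)-\epsilon^2J_1(u_\rho)+O(\epsilon^3)\\
 &=\sqrt{2\rho}-\epsilon\kappa(\rho)-\epsilon^2\kappa_2(\rho)
   +\frac{\bigl(\delta-\epsilon u_\rho^3J'(u_\rho)\bigr)^2}{2u_\rho^3}
   +O(\epsilon^3).
\end{align*}
The choice \(\delta=\widetilde u-u_\rho\) bounds \(\min H\) from below,
since the square is nonnegative. The choice
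\(\delta=\epsilon u_\rho^3J'(u_\rho)\) bounds it from above. Hence
\[
 \min H=\sqrt{2\rho}-\epsilon\kappa(\rho)-\epsilon^2\kappa_2(\rho)
        +O(\epsilon^3),
\]
and \eqref{eq:expansion} follows from \eqref{eq:variational}. This
proves Theorem~\ref{thm:main}.\qed

\appendix
\section{The ordinary partition function}\label{sec:ordinary}

For completeness we prove \eqref{eq:HR}. The upper bound is the textbook
argument, and the lower bound follows the inductive method of
Erd\H{o}s \cite{erdos}. For \(n\ge1\), put \(s=\sqrt{\zeta(2)/n}\).
Euler's product \(\sum_n\pp(n)z^n=\prod_a(1-z^a)^{-1}\) at \(z=e^{-s}\)
gives
\[
 \log\pp(n)\le sn+\sum_{r\ge1}\frac1{r(e^{sr}-1)}
 \le sn+\frac{\zeta(2)}s=2\sqrt{\zeta(2)n}.
\]

Logarithmic differentiation of the product gives
\(n\pp(n)=\sum_{j=1}^n\sigma(j)\pp(n-j)\), where \(\sigma(j)\) is the
sum of the divisors of \(j\). Let
\(F(n)=e^{2\sqrt{\zeta(2)n}}(n+1)^{-2B}\), with \(B>0\) to be chosen.
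We have \(\sqrt{1-x}\ge1-x/2-x^2/2\) on \([0,1]\), and
\(\log\frac{n+1}{n+1-j}\ge\frac j{2n}\) for \(1\le j\le n\). With
\(e^y\ge1+y\), these give
\[
 \frac{F(n-j)}{F(n)}\ge e^{-sj}\Bigl(1+\frac{Bj}n-\frac{sj^2}n\Bigr)
 \qquad(1\le j\le n).
\]
Suppose that \(sn=\sqrt{\zeta(2)n}\ge B+1\). Then the right side is
negative for \(j>n\), so
\begin{equation}\label{eq:induction}
 \sum_{j=1}^n\sigma(j)\frac{F(n-j)}{F(n)}
 \ge T_0+\frac BnT_1-\frac snT_2,\qquad
 T_\nu=\sum_{j\ge1}j^\nu\sigma(j)e^{-sj}.
\end{equation}
The function \(x/(e^{sx}-1)\) decreases from \(1/s\) and has integral
\(\zeta(2)/s^2=n\) over \((0,\infty)\). Hence
\(T_0=\sum_{a\ge1}a/(e^{sa}-1)\ge n-1/s\). Moreover,
\[
 T_1\ge\sum_{j\ge1}j^2e^{-sj}\gg s^{-3},\qquad
 T_2=\sum_{r\ge1}r^2\sum_{a\ge1}a^3e^{-sra}
 \ll\sum_{r\ge1}r^2(sr)^{-4}\ll s^{-4}.
\]
The lower bound in \eqref{eq:induction} is thus at least
\(n+(c_1B-c_2)/s\), with absolute constants \(c_1,c_2>0\). Fix
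\(B=c_2/c_1\), and choose \(c>0\) such that \(\pp(n)\ge cF(n)\) for the
finitely many \(n\ge0\) with \(\sqrt{\zeta(2)n}<B+1\). By the recurrence
and induction, \(\pp(n)\ge cF(n)\) for every \(n\). This proves
\eqref{eq:HR}.

\end{document}
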